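# The poles of the arithmetic Poincaré series of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cobo Pablos and González Pérez gave a finite list of candidate poles for the arithmetic motivic Poincaré series of an affine toric variety over a field with enough roots of unity. We give a smaller list and prove that, for almost all toric varieties of any dimension, its exponents are exactly those of the poles. We remove the hypothesis on roots of unity, bound the pole orders sharply, and decide when the arithmetic and geometric series agree. For the Serre–Oesterlé series we determine the exceptional primes, give one denominator valid for all $p$-adic fields, and prove rationality over $\mathbb F_q((t))$ for every $q$.

## 1. Introduction

Let $d\ge1$, and let $A\subset\mathbb Z^d$ be a finite set that spans $\mathbb R^d$ and lies in an open half-space. Put $X=\operatorname{Spec}\mathbb Z[\mathbb NA]$. It need not be normal.

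For a non-archimedean local field $K$ with valuation ring $\mathcal O$ and uniformizer $\pi$, the Serre–Oesterlé series is
$$P_K(T)=\sum_{s\ge0}\#\operatorname{im}\bigl(X(\mathcal O)\to X(\mathcal O/\pi^{s+1})\bigr)\,T^s .$$
Over a field $k$ of characteristic zero, Denef and Loeser defined two analogues in $(K_0^{\rm mot}(\mathrm{Var}_k)\otimes\mathbb Q)[[T]]$. The coefficients of $P_{\rm geom}$ are the classes of the sets of $s$-jets of arcs. Those of $P_{\rm ar}$ are the classes of the formulas "this $s$-jet lifts to an arc over the same field".

Fix $\epsilon\in\{0,1\}$. For $\epsilon=0$ we use these global series. For $\epsilon=1$ we use the local series, which count only points centred at the origin. All our theorems hold in both cases.

### Known results

Denef [D] proved that $P_K$ is rational when $\operatorname{char}K=0$. Denef and Loeser [DL1, DL2] proved that $P_{\rm ar}$ is rational and specializes to $P_{\mathbb Q_p}$ for all sufficiently large $p$. In small positive characteristic, even the rationality of Igusa's series is open for general varieties (see [Ng]).

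Lejeune-Jalabert and Reguera [LR] computed $P_{\rm geom}$ for normal toric surfaces. Nicaise [Ni] gave a sufficient condition for $P_{\rm ar}=P_{\rm geom}$. Cobo Pablos and González Pérez [CG1] described the local geometric series of all affine toric varieties.

The strongest result on $P_{\rm ar}$ that I know of is [CG2, Theorem 10.2 and Corollary 10.4]. If $k$ contains enough roots of unity, the local series has a denominator made of factors $1-\mathbb L^aT^b$, with $(a,b)$ in an explicit finite set $B_{\rm ar}$. That paper also treats the global series of normal varieties and gives a sufficient condition for $P_{\rm ar}=P_{\rm geom}$. It finds the actual poles for monomial curves and observes cancellations in one surface example.

### Definitions

A *flat* is a subspace $\ell$ spanned by a subset of $A$. Write $l=\dim\ell$, $A_\ell=A\cap\ell$, and $e_D=\sum_{e\in D}e$. Let $\tau$ be the smallest face of $\mathbb R_{\ge0}A$ containing $A_\ell$. Put
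$$M_\tau=\mathbb Z(A\cap\tau),\qquad M_\ell=M_\tau\cap\ell,\qquad Q_\ell=\ell\cap\operatorname{conv}(A\setminus\ell).$$
For $v\in\ell^*$ let $h_\ell(v)=\min_Bv(e_B)$, over the bases $B\subset A_\ell$ of $\ell$. A basis attaining the minimum is *$v$-minimal*.

Let $\mathcal S_\ell$ be the set of $(\nu,s)\in M_\ell^*\times\mathbb N$ such that $\nu\ge\epsilon$ on $A_\ell$ and $\nu$ extends to an element of $M_\tau^*$ that is $>s$ on $(A\cap\tau)\setminus\ell$. Put $J(\nu,s)=\{e\in A_\ell:\nu(e)\le s\}$.

For an integer $m\ge0$, let $c_{\ell,m}(J)=[M_\ell:\mathbb ZJ+mM_\ell]^{-1}$ if $J$ spans $\ell$, and $c_{\ell,m}(J)=0$ otherwise. Define
$$P_m(L,T)=\sum_\ell(L-1)^l\sum_{(\nu,s)\in\mathcal S_\ell}c_{\ell,m}(J(\nu,s))\,L^{ls-h_\ell(\nu)}T^s\in\mathbb Q[L][[T]].\tag{1}$$

A set $J\subset A$ is *initial* if $J=\{e:w(e)\le1\}$ for a linear form $w$ that is positive on $A$. Let $\kappa$ be the least common multiple of the indices $[M_{\mathbb RJ}:\mathbb ZJ]$ over the initial sets $J$.

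Now consider pairs $(\ell,v)$ with $v\in\ell^*$, $v\ge0$ on $A_\ell$, and $v\ge1$ on $Q_\ell$. Put
$$I=\{e\in A_\ell:v(e)<1\},\qquad E=\{e\in A_\ell:v(e)=1\}.$$
Let $W\subset\ell$ be spanned by the $e\in A_\ell$ with $v(e)=0$, the $x\in Q_\ell$ with $v(x)=1$, and the differences $e_B-e_{B'}$ for $v$-minimal bases $B,B'$.

- The pair is **critical** if $I\cup E$ spans $\ell$ and $W+\mathbb R(E\setminus\mathbb ZI)=\ell$.
- It is **$m$-essential** if some $H\subset E$ satisfies $W+\mathbb RH=\ell$ and
$$\delta_m(I,H):=\sum_{H'\subset H}(-1)^{|H\setminus H'|}c_{\ell,m}(I\cup H')\ne0 .$$

The sum $\delta_m(I,H)$ vanishes if $H$ meets $\mathbb ZI$ or if $I\cup H$ does not span $\ell$. So essential pairs are critical. A critical $v$ is the unique solution of one of finitely many rational linear systems, so there are finitely many critical pairs.

The *exponent* of a critical pair is $\alpha=l-h_\ell(v)\in[0,d]$. Its *factor* is $1-L^{\alpha N}T^N$. Here $N$ is the gcd of the integers $s>0$ for which $sv$ extends to an element of $M_\tau^*$ that is $\ge s$ on $(A\cap\tau)\setminus\ell$. Such $s$ exist by §3.

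A pole at $T=\omega L^{-\alpha}$, with $\omega$ a root of unity, is also said to have exponent $\alpha$.

### New results

**Theorem A.** Let $k$ be any field of characteristic zero. There are orthogonal idempotents $\varepsilon_C$ with sum $1$, indexed by the cyclic subgroups $C$ of $\operatorname{Gal}(k(\mu_\kappa)/k)$, such that
$$P_{\rm ar}=\sum_C\varepsilon_C\,P_{|\mu_\kappa^C|}(\mathbb L,T),\qquad P_{\rm geom}=P_1(\mathbb L,T).$$
In particular $P_{\rm ar}=P_0(\mathbb L,T)$ if $\mu_\kappa\subset k$. For every $k$, we have $P_{\rm ar}=P_{\rm geom}$ if and only if $\kappa=1$.

**Theorem B.**

1. Multiplying $\kappa P_m$ by the factors of all $m$-essential pairs gives an element of $\mathbb Z[L,T]$. Hence the factors of the critical pairs give a denominator of $P_{\rm ar}$ over every $k$.
2. Every pole of $P_m$ has order at most $d$. This bound is attained for every $d$.
3. If $A$ is the minimal generating set of $\mathbb NA$, the factor of each critical pair divides $1-L^aT^b$ for some $(a,b)\in B_{\rm ar}$. The set of critical exponents can be strictly smaller than the set of ratios $a/b$.

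**Theorem C.** Fix $n>d$, and let $A$ be the set of columns of a matrix in $\{1,\dots,R\}^{d\times n}$. For a proportion of these matrices tending to $1$ as $R\to\infty$, the exponents of the poles of $P_0$ are **exactly** the exponents of the $0$-essential pairs. They include $0,1,\dots,d$, and all poles with non-integral exponent are simple.

**Theorem D.** Let $K$ have residue field $\mathbb F_q$ of characteristic $p$.

1. $P_K(T)\le P_{q-1}(q,T)$ coefficientwise. The two series are equal if and only if $p\nmid\kappa$.
2. If $\operatorname{char}K=0$, then $P_K(T)\prod_{\rm critical}(1-q^{\alpha N}T^N)$ is a polynomial, and all poles of $P_K$ have order at most $d$. There is no restriction on $p$ or on ramification.
3. If $K$ has no nontrivial $p$-th root of unity, $P_K$ is given explicitly by (4) and (5) below. In particular it is rational for $K=\mathbb F_q((t))$, for every $q$.

For $\epsilon=1$ and $\mu_\kappa\subset k$, the two formulas in Theorem A reformulate results of [CG1, CG2]. Our starting point is the orbit decomposition used there, which goes back to Ishii and to [LR].

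"Almost all" in Theorem C cannot be replaced by "all" (Example 3). We do not classify the further cancellations that occur for special $A$.

## 2. Truncated points and the proof of Theorem A

Basis exchange gives the following fact.
$$\text{If $B$ is $v$-minimal, each $e\in A_\ell$ lies in the span of }\{b\in B:v(b)\le v(e)\}.\tag{2}$$
So $\{b\in B:v(b)\le t\}$ is a basis of the span of $\{e\in A_\ell:v(e)\le t\}$ for every $t$. In particular, all $v$-minimal bases carry the same multiset of values.

Call $(\ell,\nu,s)$ a *type* if $(\nu,s)\in\mathcal S_\ell$ and $J=J(\nu,s)$ spans $\ell$. The second condition says that $J$ contains the $\nu$-minimal bases $B$. For each $s$ there are finitely many types. Put
$$r_e=s-\nu(e),\qquad r(D)=\sum_{e\in D}r_e,$$
so that $r(B)=ls-h_\ell(\nu)$.

**Lemma 1.** For each type there is a linear form $w$, positive and injective on $A$, such that $J$ is an initial segment for $w$ and the $w$-order refines the $\nu$-order on $A_\ell$. Conversely, each initial set $J$ comes from a type with $r_e\ge1$ on $J$.

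*Proof.* Take the extension of $\nu$ to $M_\tau$ and extend it to $\mathbb R^d$. Add a large multiple of a form that vanishes on $\tau$ and is positive on $A\setminus\tau$. The result is nonnegative on $A$, and is at most $s$ exactly on $J$. Now add a small generic positive form.

Conversely, we may choose $w$ rational, with $0<w<1$ on $J$ and $w>1$ on $A\setminus J$. Take $\ell=\mathbb RJ$ and $\nu=sw|_\ell$, with $s$ sufficiently divisible. ∎

Let $\mathcal O$ be a complete discrete valuation ring. Put $U(r)=1+\pi^{r+1}\mathcal O$ for $r\ge0$, and $U(r)=\mathcal O^*$ for $r<0$.

**Lemma 2.**

(a) The reductions modulo $\pi^{s+1}$ of the points of $X(\mathcal O)$, centred at the origin if $\epsilon=1$, form a disjoint union of sets $O_{\ell,\nu,s}$ indexed by the types. The set $O_{\ell,\nu,s}$ is identified with the image of
$$\operatorname{Hom}(M_\ell,\mathcal O^*)\to\prod_{e\in J}\mathcal O^*/U(r_e).$$

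(b) Suppose $B$ is $\nu$-minimal and $i=[M_\ell:\mathbb ZB]$ is invertible in $\mathcal O$. Then the image of $\operatorname{Hom}(M_\ell,U(0))$ projects bijectively onto $\prod_{b\in B}U(0)/U(r_b)$.

*Proof.* (a) A point is a monoid homomorphism $x:\mathbb NA\to(\mathcal O,\cdot)$. Let $J=\{e:x(e)\not\equiv0\bmod\pi^{s+1}\}$ and $\ell=\mathbb RJ$. The elements at which $x$ is nonzero form a face of the monoid containing $J$, hence containing $A\cap\tau$. So $x$ defines a homomorphism $\pi^{\tilde\nu}\tilde u$ from $M_\tau$ to the multiplicative group of the fraction field, where $\tilde u$ takes unit values.

Restrict $\tilde\nu,\tilde u$ to $\nu,u$ on $M_\ell$. Then $(\ell,\nu,s)$ is a type. The reduction of $x$ has coordinates $\pi^{\nu(e)}u(e)$ on $J$ and $0$ elsewhere, and it determines the type.

Conversely, $M_\ell$ is a direct summand of $M_\tau$, so every $u$ extends to $M_\tau$. For a given type, $\pi^{\tilde\nu}\tilde u$ extended by zero outside $\tau$ is a point with the required reduction.

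(b) Raising to the $i$-th power is bijective on each $U(r)$ with $r\ge0$. So the values $u(b)$ can be prescribed freely, and $u(e)=\prod_bu(b)^{\lambda_b}$ with $\lambda_b\in\frac1i\mathbb Z$. By (2), $\lambda_b\ne0$ only if $r_b\ge r_e$. ∎

We use the following result [DL2, Theorem 2.1]. The class map $\chi$ is a ring homomorphism on the Grothendieck ring of formulas over pseudo-finite fields containing $k$, and it extends the class of a variety. Let $Y\to V$ be an unramified Galois cover of normal affine irreducible varieties, with group $G$. For cyclic $C\subset G$, let $\varphi_{Y,V,C}$ define the points of $V$ having $C$ as a decomposition group. Then
$$\chi(\varphi_{Y,V,C})=\frac{|C|}{|N_G(C)|}\,\chi(\varphi_{Y,Y/C,C}).\tag{3}$$

*Proof of Theorem A.* Take $\mathcal O=F[[t]]$ with $F\supset k$. Let $d_1,\dots,d_l$ be the elementary divisors of $\mathbb ZJ\subset M_\ell$. They divide $\kappa$ by Lemma 1. Since $\mathcal O^*=F^*\times U(0)$, Lemma 2 gives
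$$O_{\ell,\nu,s}\cong\prod_i(F^*)^{d_i}\times F^{\,r(B)},$$
where $(F^*)^{d_i}$ denotes the group of $d_i$-th powers. This bijection is defined by monomials and truncated binomial series, uniformly in $F$. Taking $F$ algebraically closed gives the formula for $P_{\rm geom}$.

Put $k'=k(\mu_\kappa)$, $G_0=\operatorname{Gal}(k'/k)$, and $\varepsilon_C=\chi(\varphi_{\operatorname{Spec}k',\operatorname{Spec}k,C})$. Each pseudo-finite field satisfies exactly one of these conditions. So the $\varepsilon_C$ are orthogonal idempotents with sum $1$.

For $a\mid\kappa$, the cover $\mathbb G_{m,k'}\to\mathbb G_{m,k}$, $y\mapsto y^a$, has group $\mu_a\rtimes G_0$. A point is an $a$-th power exactly when its decomposition group is conjugate to a subgroup of $G_0$. Distinct subgroups of the abelian group $G_0$ are not conjugate in $\mu_a\rtimes G_0$, and the normalizer of $C$ is $\mu_a^C\rtimes G_0$. Applying (3) to this cover and to $k'/k$ gives
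$$\chi(\text{nonzero $a$-th powers})=(\mathbb L-1)\sum_C\frac{\varepsilon_C}{|\mu_a^C|}.$$
For $m=|\mu_\kappa^C|$ we have
$$\prod_i|\mu_{d_i}^C|=\prod_i\gcd(d_i,m)=c_{\ell,m}(J)^{-1}.$$
This proves the formula for $P_{\rm ar}$. Also $P_\kappa=P_0$, because every $d_i$ divides $\kappa$.

If $\kappa=1$, the two series agree. For the converse, apply the virtual Poincaré polynomial. It sends $\mathbb L$ to $y^2$ and $\varepsilon_{\{1\}}=[\operatorname{Spec}k']/|G_0|$ to $1$, so it kills the other idempotents. Thus it sends $P_{\rm geom}-P_{\rm ar}$ to $(P_1-P_0)(y^2,T)$. For real $L>1$, every type contributes a nonnegative amount to $P_1-P_0$. If $\kappa>1$, some type contributes a positive amount by Lemma 1. ∎

## 3. Denominators

By Farkas' lemma, $v\in\ell^*$ is $\ge s$ on $Q_\ell$ if and only if it extends to a form that is $\ge s$ on $A\setminus\ell$. The extension can be taken rational if $v$ and $s$ are rational. Note also that a convex combination lying in $Q_\ell$ uses only elements of $\tau$.

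Fix $\ell\ne0$ and order its bases. Let $\mathcal S_B\subset\mathcal S_\ell$ be the set where $B$ is the first $\nu$-minimal basis. It lies in the pointed cone
$$C_B=\{(v,s):s\ge0,\ v\ge0\text{ on }A_\ell,\ v\ge s\text{ on }Q_\ell,\ B\text{ is $v$-minimal}\}.$$
Let $\Gamma$ be the monoid of those $(\nu,s)\in M_\ell^*\times\mathbb N$ for which $\nu$ extends to an element of $M_\tau^*$ that is $\ge s$ on $(A\cap\tau)\setminus\ell$. Every rational ray of $C_B$ contains a nonzero point of $\Gamma$.

Let $\mathcal L$ be a finite set of integral forms $\lambda(\nu,s)=\nu(x)+as$. We call $x$ the *vector part* of $\lambda$.

An *$\mathcal L$-piece* is a subset of $\mathcal S_B$ given by finitely many inequalities $\lambda\ge\text{const}$, with $\lambda\in\pm\mathcal L$. Its *cone* is the subcone of $C_B$ given by the corresponding inequalities $\lambda\ge0$.

An *$\mathcal L$-step function* is a $\mathbb Q$-linear combination of indicator functions of $\mathcal L$-pieces. These functions form a ring. It contains every rational-valued function that depends only on the values of the forms truncated to a fixed bounded interval.

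For rational $(v,1)\in C_B$ we use three further terms.

- Two functions *agree near $v$* if they agree on a subset of $\mathcal S_B$ given by finitely many inequalities $\mu_i\ge a_i$, where the $\mu_i$ are integral forms with $\mu_i(v,1)>0$.
- $\mathcal L$ is *deficient at $v$* if $W$, together with the vector parts of those $\lambda\in\mathcal L$ that vanish at $(v,1)$, does not span $\ell$.
- A function is *inert at $v$* if it agrees near $v$ with a sum of step functions, each for a deficient set of forms.

**Proposition 3.** Let $f$ be a step function supported on types. Let $V$ be a set of $v$ with $(\ell,v)$ critical, and suppose that $f$ is inert at every rational $v\notin V$ with $(v,1)\in C_B$. Then
$$\sum_{(\nu,s)\in\mathcal S_B}f(\nu,s)L^{r(B)}T^s,$$
multiplied by the factors of the pairs $(\ell,v)$ for $v\in V$, lies in $\mathbb Q[L,T]$. The poles of this series have order at most $l$, also after setting $L=q>1$.

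*Proof.* *Step 1: one piece.* This step is a variant of [CG1, Theorem 12.4]. Let $\mathcal Y$ be a piece with cone $C$. Choose a nonzero $\gamma_\rho\in\Gamma$ on each extremal ray $\rho$ of $C$.

The set $\mathcal Y$ is the projection of the set of points of $M_\tau^*\times\mathbb Z$ in a rational polyhedron. By Gordan's lemma, it is a finitely generated module over the finitely generated monoid $\Gamma\cap C$. The algebra $\mathbb Q[\Gamma\cap C]$ is finite over the subalgebra generated by the $z^{\gamma_\rho}$. By Hilbert's theorem on multigraded modules,
$$\prod_\rho(1-z^{\gamma_\rho})\sum_{x\in\mathcal Y}z^x$$
is a Laurent polynomial.

*Step 2: removing rays.* It follows that $\Phi=\sum f(x)z^x$ is rational. Its reduced denominator divides $\prod_\rho(1-z^{\gamma_\rho})$, taken over the extremal rays of the pieces in any expression of $f$, for any choice of the $\gamma_\rho$. Binomials on distinct rays of a pointed cone are coprime. So the part of the denominator belonging to the ray through $(v,1)$ divides $1-z^{(Nv,N)}$. This part is trivial if some expression of $f$ avoids that ray.

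Suppose $f$ is inert at $v$, and let $f'$ be the sum with which it agrees near $v$. Then
$$f=f'+(f-f')\Bigl(1-\prod_i\bigl(1-\mathbf 1_{\mu_i<a_i}\bigr)\Bigr).$$
After expansion, every piece in the second term involves an inequality $\mu_i<a_i$. Its cone therefore misses $(v,1)$.

Now take a piece of $f'$ whose cone contains $(v,1)$. Deficiency gives $\xi\ne0$ in $\ell^*$ that annihilates the vector parts of all constraints tight at $(v,1)$. The cone then contains $(v\pm\eta\xi,1)$ for small $\eta$, so the ray is not extremal. This expression of $f$ avoids the ray.

*Step 3: specialization.* Substitute $z^{(\nu,s)}\mapsto L^{ls-\nu(e_B)}T^s$. This gives a ring homomorphism from series supported on $C_B$ to $\mathbb Q((L^{-1}))[[T]]$. Rays with $s=0$ give factors $1-L^{-a}$ with $a>0$. So the product in the statement lies in $\mathbb Q(L)[T]$. It also lies in $\mathbb Q[L][[T]]$, hence in $\mathbb Q[L,T]$.

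*Step 4: orders.* Choose a rational simplicial subdivision of $C_B$ compatible with the zero sets of the forms defining $f$. Intersect each piece with the relative interiors of its cones. The new pieces have simplicial cones, so for each of them the $\gamma_\rho$ are linearly independent. Those giving exponent $\alpha$ lie in the hyperplane $\nu(e_B)=(l-\alpha)s$. There are at most $l$ of them. ∎

**Lemma 4.** Suppose $v\ge0$ on $A_\ell$, $v\ge1$ on $Q_\ell$, and $W+\mathbb RE=\ell$. Let $\tilde v$ be a vertex of the polyhedron of extensions of $v$ that are $\ge1$ on $A\setminus\ell$. Then $\mathbb R^d$ is spanned by the $e\in A$ with $\tilde v(e)\in\{0,1\}$ and the differences $e_B-e_{B'}$ for $v$-minimal bases of $\ell$.

*Proof.* The polyhedron is nonempty and contains no line, so it has vertices. Let $\xi$ annihilate the listed vectors. A point of $Q_\ell$ where $v=1$ is a convex combination of elements where $\tilde v=1$. So $\xi$ annihilates $W+\mathbb RE=\ell$. Then $\tilde v\pm\eta\xi$ lies in the polyhedron for small $\eta$, which forces $\xi=0$. ∎

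*Proof of Theorem B.* The flat $0$ contributes $1/(1-T)$ and gives an essential pair with factor $1-T$. For $\ell\ne0$, the function $c_{\ell,m}(J(\nu,s))$ is a step function of the forms $r_e$. By Möbius inversion, it agrees near $v$ with
$$\sum_{H\subset E}\delta_m(I,H)\prod_{e\in H}\mathbf 1_{r_e\ge0}.$$
If $(\ell,v)$ is not $m$-essential, then $\{r_e:e\in H\}$ is deficient whenever $\delta_m(I,H)\ne0$. Proposition 3 and the fact that $\kappa P_m\in\mathbb Z[L][[T]]$ now give part 1 and the bound in part 2. Example 2 shows that the bound is sharp.

For part 3 we may assume $\ell\ne0$, since $(0,1)\in B_{\rm ar}$. The set $B_{\rm ar}$ is a union over faces, so we may replace $A$ by $A\cap\tau$ and $\mathbb Z^d$ by $M_\tau$.

Let $\varphi_j(w)$ be the $j$-th smallest value of $w$ on $A$, with $\varphi_{|A|+1}=\infty$. Let $\Theta^j$ be the common refinement, over $i\le j$, of the normal fans of the Newton polyhedra of the sums of $i$ distinct generators. By [CG2, Definitions 9.4 and 10.1], $B_{\rm ar}$ contains $(d,1)$. It also contains
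$$\bigl(d\varphi_j(w)-h_{\mathbb R^d}(w),\ \varphi_j(w)\bigr)$$
whenever $w$ is primitive on a ray of $\Theta^j$, $\varphi_j(w)<\varphi_{j+1}(w)$, and the $j$ lowest generators span $\mathbb R^d$.

Take $\tilde v$ from Lemma 4. If $\tilde v=0$, our factor is $1-L^dT$. Otherwise the lemma shows that $\tilde v(e_0)=1$ for some $e_0$. Let $j=\#\{e:\tilde v(e)\le1\}$. Each difference $e_B-e_{B'}$ is a sum of differences $e-e'$ with $\tilde v(e)=\tilde v(e')\le1$. So the $j$ lowest generators span.

Every $w$ in the smallest cone of $\Theta^j$ containing $\tilde v$ retains the zeros of $\tilde v$ and its ties among these $j$ generators. By Lemma 4, $w=w(e_0)\tilde v$. This cone is therefore a ray, with primitive vector $s\tilde v$ for an integer $s$ divisible by $N$.

Finally, all generators with $\tilde v<1$ lie in $\ell$, so (2) gives $d-h_{\mathbb R^d}(\tilde v)=\alpha$. Thus $(\alpha s,s)\in B_{\rm ar}$, and our factor divides $1-L^{\alpha s}T^s$. Example 1 shows that the inclusion of exponents can be strict. ∎

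## 4. Local fields: proof of Theorem D

Since $\mathcal O^*=\mathbb F_q^*\times U(0)$, Lemma 2 gives
$$P_K(T)=\sum_{\text{types}}(q-1)^l\,c_{\ell,q-1}(J)\,\iota\;T^s.\tag{4}$$
Here $\iota$ is the index in $\operatorname{Hom}(M_\ell,U(0))$ of
$$\Sigma=\{u:u(e)\in U(r_e)\text{ for all }e\in J\}.$$

**Part 1.** Order a $\nu$-minimal basis $B=\{b_1,\dots,b_l\}$ by increasing $\nu$, and put $\ell_i=\mathbb R\{b_1,\dots,b_i\}$. Choose a basis $f_1,\dots,f_l$ of $M_\ell$ adapted to this flag. By (2), $r_e\le r_{b_i}$ whenever $e\notin\ell_{i-1}$. So $\Sigma$ contains
$$\Sigma_0=\{u:u(f_i)\in U(r_{b_i})\text{ for all }i\}.$$
Hence $\iota\le q^{r(B)}$, which proves the inequality.

Suppose $p\nmid\kappa$. Choose $B$ greedily in the order $w$ of Lemma 1, and let $J_i$ be the initial segment ending at $b_i$. Then $J_i\setminus\{b_i\}\subset M_{\ell_{i-1}}$, and $p\nmid[M_{\ell_i}:\mathbb ZJ_i]$. By induction, $b_1,\dots,b_i$ is a basis of $M_{\ell_i}\otimes\mathbb Z_{(p)}$. Lemma 2(b) gives $\iota=q^{r(B)}$.

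Suppose $p\mid\kappa$. By Lemma 1, some type has $p\mid[M_\ell:\mathbb ZJ]$ and $r_e\ge1$ on $J$. Choose a nonzero homomorphism $M_\ell\to\mathbb F_p$ that kills $J$, and let $f_i$ be the first basis vector it does not kill. Lift it to $\theta:M_\ell\to\mathbb Z$ vanishing on $f_1,\dots,f_{i-1}$.

The element $x=1+\pi^{r_{b_i}}$ has order $p$ modulo $U(r_{b_i})$. Therefore $u=x^{\theta}$ lies in $\Sigma\setminus\Sigma_0$, and the inequality is strict.

**Part 2.** Fix $\ell\ne0$ and $B$, and let $\mathcal G=\operatorname{Hom}(M_\ell,\mathcal O^*)$. For $B\subset A'\subset A_\ell$, put
$$\mathcal G_r=\{u\in\mathcal G:u(e)\in U(r_e)\text{ for all }e\in A'\},$$
and define on $\mathcal S_B$
$$f_{A'}=[\mathcal G:\mathcal G_r]\,q^{-r(B)}\prod_{b\in B}\mathbf 1_{r_b\ge0}.$$
The contribution of $\mathcal S_B$ to $P_K$ is the series of Proposition 3 for $f=f_{A_\ell}$, at $L=q$.

*Claim.* $f_{A'}$ is a step function of the forms $r_e$, for $e\in A'$, and $g_D=r(B)-r(D)$, for linearly independent $D\subset A'$.

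Choose $c$ such that $\log:U(r)\to\pi^{r+1}\mathcal O$ is an isomorphism for all $r\ge c$. Put $\mathcal G'=\operatorname{Hom}(M_\ell,U(c))$. Then
$$[\mathcal G:\mathcal G_r]=[\mathcal G:\mathcal G'\mathcal G_r]\,[\mathcal G':\mathcal G'\cap\mathcal G_r].$$

There are finitely many cosets of $\mathcal G'$. For each one, the set of $r\in\mathbb Z_{\ge-1}^{A'}$ for which $\mathcal G_r$ misses that coset is upward closed. By Dickson's lemma it is a finite union of translated orthants. So the first index is a step function of the $r_e$.

Under $u\mapsto\pi^{-c-1}\log u$, the group $\mathcal G'\cap\mathcal G_r$ becomes the dual of the lattice
$$M_\ell\otimes\mathcal O+\sum_{e\in A'}\mathcal O\pi^{c-r_e}e .$$
Write a basis of $M_\ell$ and the vectors $\pi^{c-r_e}e$ as the columns of a matrix, in that basis. The second index is the largest normalized absolute value of a maximal minor. It therefore equals $\max_Da_Dq^{r(D)}$, for positive rational constants $a_D$.

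On types, $g_D\ge0$: extend $D$ to a basis using elements of $B$, and use the minimality of $B$. Also $g_B=0$. So $\max_Da_Dq^{-g_D}$ depends only on truncations of the $g_D$. This proves the claim.

Now let $v$ be non-critical, with $(v,1)\in C_B$. If $I\cup E$ does not span $\ell$, then $f$ vanishes near $v$. Otherwise put $A'=I\cup(E\setminus\mathbb ZI)$. By (2), $B\subset A'$.

Near $v$ we have $r_e<0$ outside $I\cup E$, and $r_{e'}\ge r_e$ for $e'\in I$ and $e\in E$. So the conditions indexed by $E\cap\mathbb ZI$ follow from those indexed by $I$. Hence $f$ agrees with $f_{A'}$ near $v$.

Suppose $g_D(v,1)=0$, and extend $D$ to a basis $B'\subset A'$. All $r_e$ with $e\in A'$ are nonnegative at $(v,1)$. It follows that $B'$ is $v$-minimal and $B'\setminus D\subset E\setminus\mathbb ZI$.

Thus every form in the claim that vanishes at $(v,1)$ has vector part in $W+\mathbb R(E\setminus\mathbb ZI)$, which is not $\ell$. So $f$ is inert at $v$, and Proposition 3 applies.

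**Part 3.** For $u\in U(0)$ with $\operatorname{val}(u-1)=i$, we have
$$\operatorname{val}(u^p-1)=\min(pi,\ i+\operatorname{val}(p)),$$
where $\operatorname{val}(p)=\infty$ in characteristic $p$. The binomial theorem gives this unless the two numbers are equal. In that case, a larger valuation would give $u^p=y^p$ with $\operatorname{val}(y-1)>i$, by the logarithm and exponential. Then $u/y$ would be a nontrivial $p$-th root of unity.

So for $r\ge0$,
$$u^p\in U(r)\iff u\in U(\psi(r)),\qquad\psi(r)=\max(\lfloor r/p\rfloor,\ r-\operatorname{val}(p)).$$

Choose $b_1,\dots,b_l\in J$ successively, as follows. At step $i$, divide $M_\ell$ by the saturation of $\mathbb Z\{b_1,\dots,b_{i-1}\}$. For $e\in J$ with nonzero image, let $p^{a(e)}$ be the largest power of $p$ dividing that image. Take $b_i=e$ maximizing the iterate $\psi^{a(e)}(r_e)$, and call the maximum $y_i$. We claim that
$$\iota=q^{y_1+\dots+y_l}.\tag{5}$$

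Write $M_\ell=\mathbb Zf\oplus M'$ with $b_1\in\mathbb Zf$, and write $e=n_ef+e'$. The condition on $b_1$ says that $u(f)\in U(y_1)$. Since $p^{a(e)}\mid n_e$, it implies $u(f)^{n_e}\in U(r_e)$ for every $e\in J$. Hence $\Sigma=U(y_1)\times\Sigma'$, where $\Sigma'$ is defined by the conditions $u(e')\in U(r_e)$. Induction proves (5).

For each flat, the tuples $((\nu(e))_{e\in A_\ell},s,\sum y_i)$ coming from types form a Presburger set of nonnegative integer vectors. Such a set is a finite disjoint union of translates of free monoids [GS, It]. Each generator has positive $s$-coordinate, because there are finitely many types for each $s$. Summing geometric series shows that (4) is rational. ∎

## 5. Actual poles: proof of Theorem C

### 5.1. A test for poles

We let $L\to1$, as in the construction of the topological zeta function of Denef and Loeser. Put
$$\Delta_\ell=\{v:v\ge0\text{ on }A_\ell,\ v\ge1\text{ on }Q_\ell\},$$
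and normalize $dv$ by the lattice $M_\ell^*$. For $\sigma>d$ define
$$\zeta(\sigma)=\sum_\ell l!\int_{\Delta_\ell}\frac{c_{\ell,0}(J(v,1))\,dv}{(\sigma-l+h_\ell(v))^{l+1}}.$$

**Lemma 5.** The function $\zeta$ is rational, and each of its poles is the exponent of a pole of $P_0$.

*Proof.* By (1), the contribution of $\ell$ to $\eta P_0(e^\eta,e^{-\eta\sigma})$ is, up to a factor tending to $1$, a Riemann sum of mesh $\eta$ for
$$c_{\ell,0}(J(\nu,s))\,e^{-(\sigma-l)s-h_\ell(\nu)}.$$
This function decays exponentially and is continuous off finitely many hyperplanes.

The set $\mathcal S_\ell$ lies in the cone given by $s\ge0$, $\nu\ge0$ on $A_\ell$, and $\nu\ge s$ on $Q_\ell$. Conversely, let $\mathcal K$ be a compact subset of the interior of this cone. For small $\eta$, all lattice points of $\eta^{-1}\mathcal K$ lie in $\mathcal S_\ell$. Indeed, Farkas' lemma gives a real extension with slack of order $\eta^{-1}$, and rounding it to an integral extension changes its values by $O(1)$.

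So the Riemann sums converge to the integral over the cone. Substituting $\nu=sv$ gives
$$\zeta(\sigma)=\lim_{\eta\to0^+}\eta P_0(e^\eta,e^{-\eta\sigma}).$$
Write $P_0$ as an element of $\mathbb Q[L,T]$ divided by $\prod(1-L^{a_i}T^{b_i})$, where each $a_i/b_i$ is the exponent of an actual pole. The Laurent coefficients of $P_0(e^\eta,e^{-\eta\sigma})$ in $\eta$ lie in $\mathbb Q[\sigma,(a_i-b_i\sigma)^{-1}]$. One of these coefficients is $\zeta$. ∎

For a pointed polyhedral cone $C$, let $\mathcal I(C;\lambda)$ be the rational function of the linear form $\lambda$ that extends $\int_Ce^{-\lambda}$. It is additive under subdivision. For a simplicial cone with generators $x_i$, it equals $|\det(x_i)|/\prod\lambda(x_i)$. It is regular wherever $\lambda$ is nonzero on all extremal rays of $C$.

Let $\Pi$ be an $l$-dimensional polytope, and let $F$ be affine and nonconstant on each edge. The Brion–Lawrence formula gives
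$$l!\int_\Pi\frac{dv}{(\sigma-F(v))^{l+1}}=\sum_{v\text{ vertex}}\frac{\mathcal I(T_v\Pi;-dF)}{\sigma-F(v)},\tag{6}$$
where $T_v\Pi$ is the tangent cone. For a simplex, this is the partial fraction expansion of $l!\operatorname{vol}(\Pi)/\prod_v(\sigma-F(v))$. Triangulation and continuity in $F$ give the general case.

We need one nonvanishing fact. Let $S$ be a finite set and $0<j<|S|$. For $D\subset S$ with $|D|=j$, put
$$C_D=\{w\in\mathbb R^S/\mathbb R\mathbf 1:w_a\le w_b\text{ for }a\in D,\ b\notin D\}.$$
On the hyperplane $\sum_S\beta_e=j$, we have
$$\Omega_{S,j}(\beta):=\sum_D\mathcal I(C_D;\mathbf 1_D-\beta)\not\equiv0.\tag{7}$$
Indeed, at $\beta=(j/|S|)\mathbf 1$ the form $\mathbf 1_D-\beta$ is negative on $C_D\setminus0$. So all terms have sign $(-1)^{|S|-1}$.

### 5.2. The vertices for generic $A$

"Generic" means outside the zero set of a nonzero polynomial in the matrix entries. Such a zero set has density zero. Assume that any $d$ columns are independent. Then $\zeta$ is a weighted sum of integrals over the following polytopes:

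- for $|J|<d$, the polytope $\Pi_J=\{v\in\Delta_{\mathbb RJ}:v\le1\text{ on }J\}$;
- for $B\subset J$ with $|B|=d$, the polytope $\Pi_{J,B}$ where $0\le v\le1$ on $J$, $v\ge1$ off $J$, and $B$ is $v$-minimal.

We discard those that are not of full dimension in their ambient space.

Let $v\ne0$ be a form on $\mathbb R^d$ that is nonnegative on $A$. Let $t>0$ be its $d$-th smallest value on $A$. Define subsets of $A$ by
$$Z=\{v=0\},\qquad E=\{v=1\},\qquad I=\{v<1\}.$$
Put $S=\{v=t\}$ if $t<1$ and $t$ is also the $(d+1)$-st smallest value. Otherwise put $S=\emptyset$.

Call $v$ a *node* if it is the unique solution of
$$v=0\text{ on }Z,\qquad v=1\text{ on }E,\qquad v\text{ constant on }S.\tag{8}$$
A node has $E\ne\emptyset$. For generic $A$, overdetermined systems of this kind have no solution. So (8) consists of exactly $d$ equations.

For a node, let $Y=\{e\notin S:0<v(e)<1,\ v(e)\le t\}$ and $j=d-|Z|-|Y|$. Put
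$$F(v)=\max_{|D|\le d}\sum_{e\in D}(1-v(e))=|Z|+\sum_{e\in Y}(1-v(e))+j(1-t),$$
where the last term is omitted if $S=\emptyset$. If $S\ne\emptyset$, then $0<j<|S|$.

Apart from $(\mathbb R^d,0)$, every critical pair and every vertex of our polytopes is the restriction of a node that is $\ge1$ on $A\setminus\ell$. The value of $F$ at that node is $l-h_\ell(v)$. For $l=d$ this follows from the definitions, and for $l<d$ it follows from Lemma 4.

Call a node *integral* if $S=Y=\emptyset$. In that case $F=|Z|$.

**Lemma 6.** For generic $A$, the values of $F$ at the other nodes are pairwise distinct and are not integers.

*Proof.* A pattern $(Z,E,S,Y)$ defines $v$ and $F$ as rational functions of $A$. There are finitely many patterns. It suffices to show that $F$ is nonconstant and determines the function $v$.

If $Y\ne\emptyset$, the gradient of $F$ with respect to a column in $Y$ is $-v\ne0$. If $Y=\emptyset$, the $d+1$ columns in $Z\cup E\cup S$ satisfy a relation $\sum c_ee=0$ with generic coefficients, and
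$$F=d+j\sum_Ec_e\Big/\sum_Sc_e .$$
So $F$ is nonconstant in both cases.

Let $\Delta$ be the determinant of (8). After a linear change of variables it is the generic $d\times d$ determinant, so it is irreducible. The function $\Delta F$ is a polynomial, while $F$ is nonconstant and homogeneous of degree $0$. So $\Delta$ is the reduced denominator of $F$.

Thus $F$ determines $Z\cup E\cup S$. It then determines $Y$, as the set of the remaining columns on which it depends. If $Y\ne\emptyset$, the gradient gives $v$. If $Y=\emptyset$, the displayed formula gives $E$ and $S$, hence $v$. ∎

### 5.3. Residues

Let $g_J$ be the gcd of the maximal minors of the columns $J$. Put $g=g_A$ and $i_J=[M_{\mathbb RJ}:\mathbb ZJ]$. The weighted measure $c_{\ell,0}(J)\,dv$ is as follows.

- For $|J|\le d$, it is $i_J^{-2}$ times Lebesgue measure in the coordinates $(v(e))_{e\in J}$. Here $i_J\mid g_J$, and $i_J=|\det J|/g$ if $|J|=d$.
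- For $|J|>d$, it is $g^2/g_J$ times standard Lebesgue measure.

Split each residue of $\zeta$ as $R_<+R_=+R_>$, according to whether $|J|<d$, $|J|=d$ or $|J|>d$.

**(a) Integer values.** In the polytopes $\Pi_{J,B}$, the value $d$ occurs only at $v=0$, where $F$ has a strict maximum. It does not occur for smaller flats. So the residue at $d$ is positive.

At an integral node, $Z\cup E$ is a basis and $v>1$ on all other columns. A polytope having the corresponding vertex satisfies $Z\subset J\subset Z\cup E$. Its tangent cone is the orthant given by $\xi\ge0$ on $Z$ and $\xi\le0$ on $J\setminus Z$. So $F$ is nonconstant on the adjacent edges. Together with Lemma 6, this shows that (6) applies to all our polytopes.

This vertex contributes $(-1)^{|J|-|Z|}i_J^{-2}$ to the residue at $|Z|$.

For each integer $0\le a<d$ there is an integral node with $|Z|=a$. To find one, let $Z$ be the set of columns in an $a$-dimensional face, and take a vertex of $\{v=0\text{ on }Z,\ v\ge1\text{ off }Z\}$. All terms of $R_=$ at $a$ have sign $(-1)^{d-a}$. Hence $R_=\ne0$.

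**(b) Nodes with $|I|\ge d$.** The polytopes at $v$ are the $\Pi_{I\cup H,\,Z\cup Y\cup D}$, where $H\subset E$, $D\subset S$ and $|D|=j$. Use the coordinates $(\xi(e))_{e\in Z\cup E}$, together with $w=(\xi(e))_{e\in S}$ modulo constants. The tangent cone is the product of $C_D$ with half-lines, which are negative exactly for $e\in H$.

Define $a_e$ and $\beta_e$ by
$$e_Z+e_Y+\sum_S\beta_ee=\sum_{Z\cup E}a_ee,\qquad\sum_S\beta_e=j.$$
Then $-dF=\sum a_e\xi(e)+(\mathbf 1_D-\beta)\cdot w$. The $a_e$ are nonzero, since $F$ is nonconstant on edges. By (6), the residue is a nonzero multiple of
$$\delta_0(I,E)\;\Omega_{S,j}(\beta),$$
where $\Omega=1$ if $S=\emptyset$.

Translating all columns of $S$ by a common vector makes $\beta$ take any value in its hyperplane. So $\Omega_{S,j}(\beta)\ne0$ for generic $A$, by (7).

Here $\dim W=d-|E|$, so $(\mathbb R^d,v)$ is $0$-essential exactly when $\delta_0(I,E)\ne0$. Thus the residue is nonzero exactly when the pair is $0$-essential.

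**(c) Non-integral nodes with $|I|<d$.** Here $S=\emptyset$, $Y\ne\emptyset$, and $j=d-|I|=|E|-|Y|$ satisfies $0<j<|E|$. Write
$$e_I=\sum_Za_ee-\sum_E\beta_ee .$$
Since $Y\ne\emptyset$, the coefficients $a_e,\beta_e$ vary freely with $A$.

For $D\subsetneq H\subset E$ with $|D|=j$, let $C_{H,D}\subset\mathbb R^E$ be given by $w\le0$ on $H$, $w\ge0$ off $H$, and $w_a\le w_b$ for $a\in D$, $b\in H\setminus D$. By (6),
$$R_>=\frac{g^2}{|\det(Z\cup E)|\prod_Za_e}\sum_{H,D}\frac{\mathcal I(C_{H,D};\mathbf 1_D-\beta)}{g_{I\cup H}}.$$

Regard the numbers $g_{I\cup H}$ as constants, and consider the pole of the sum along $\sum\beta_e=j$. A cone with $H\ne E$ contains neither $\mathbf 1$ nor $-\mathbf 1$, so its term has no pole there.

For $H=E$, subdivide according to the order of the coordinates. Each resulting cone is simplicial, with $-\mathbf 1$ as one generator. Their images modulo $\mathbf 1$ subdivide $C_D$. So the residue of the sum along $\sum\beta_e=j$ is a nonzero multiple of $\Omega_{E,j}$.

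By (7), for any fixed positive values of the $g_{I\cup H}$, we have $R_>\ne0$ for generic $A$.

### 5.4. Conclusion

Fix values for the $g_J$ with $|J|>d$, which include $g$, and for the $i_J$ with $|J|<d$. With these values frozen, the residues make sense for generic real matrices. They are semialgebraic functions on the semialgebraic, scale-invariant sets where the relevant patterns occur.

Under $A\mapsto\lambda A$, the terms $R_<$, $R_=$ and $R_>$ are multiplied by $1$, $\lambda^{-2d}$ and $\lambda^{-d}$ respectively. In cases (a) and (c), at least one of them is generically nonzero. So on a generic ray their sum vanishes for at most two values $\lambda>0$.

The set where one of these residues vanishes is therefore semialgebraic of measure zero. It lies in a hypersurface, so it has density zero.

It remains to control the frozen integers. We use Ekedahl's sieve, in the form of [P, Lemma 5.1]: for two coprime integer polynomials, the upper density of the points at which their values share a prime factor $\ge M$ tends to $0$ as $M\to\infty$.

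For $0<|J|\ne d$, apply this to two distinct maximal minors of $J$. In addition, for a fixed prime $p$, the density of the points at which $p^a$ divides a given minor tends to $0$ as $a\to\infty$. Hence all these $g_J$ are bounded outside a set of arbitrarily small upper density. Outside that set, only finitely many choices of the frozen integers occur.

So for a set of $A$ of density one, $\zeta$ has poles at $0,\dots,d$, at the values of all nodes in (c), and at the values of the $0$-essential nodes in (b). These include the exponents of all $0$-essential pairs. Lemma 5 shows that they are exponents of poles of $P_0$, and Theorem B gives the reverse inclusion.

By Lemma 6, each flat has at most one critical pair with a given non-integral exponent. Proposition 3, applied flat by flat, shows that poles with such an exponent are simple. ∎

## 6. Examples

Take $\epsilon=1$.

**Example 1: the surface of [CG2, §12.2].** Let $A=\{(5,0),(0,2),(0,3),(6,2)\}$. For $\ell=\mathbb R^2$ we have $h_\ell(x,y)=5x+2y$ on the dual cone. The critical points are
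$$(0,0),\ (\tfrac16,0),\ (\tfrac15,0),\ (0,\tfrac13),\ (0,\tfrac12),\ (\tfrac1{18},\tfrac13),\ (\tfrac15,\tfrac13),\ (\tfrac15,\tfrac12).$$
The smaller flats give only the exponents $0,\frac13,1$. So the critical exponents are
$$0,\ \tfrac13,\ 1,\ \tfrac{19}{18},\ \tfrac76,\ \tfrac43,\ 2.$$
The list in [CG2] also contains $\frac23$, $\frac{12}{11}$ and $\frac{31}{28}$. The last two were found there to cancel, by direct computation. Theorem B explains these cancellations and also removes $\frac23$.

**Example 2: a pole of order $d$.** Let $A$ consist of twice the standard basis vectors and $(3,\dots,3)$. Put $a_i=\nu(2\mathbf e_i)$. The dual lattice consists of the integer vectors $(a_i)$ with even sum. The weight for $\ell=\mathbb R^d$ in $P_0$ is
$$\tfrac12\mathbf 1_{s\ge\max a_i}+\tfrac12\mathbf 1_{2s\ge3\sum a_i}.$$
The first term and the smaller flats give sums over cones on cubes, whose poles have integer exponents. The second term gives
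$$\frac{(L-1)^d}{2(1-L^dT)}\sum_{a\ge1}\binom{2a-1}{d-1}(L^{3d-2}T^3)^a .$$
This has poles of order $d$ with exponent $d-\frac23$. In particular, the factors from $B_{\rm ar}$ must be allowed to repeat.

**Example 3: a special cancellation.** Let $A=\{(2,0),(3,0),(0,1)\}$. The first axis carries a $0$-essential pair with exponent $\frac13$. But $X$ is the product of a cusp and a line, so $P_0(L,T)=P_0^{\rm cusp}(L,LT)$. All its poles have exponent at least $1$.

**Example 4: a new pole in characteristic $2$.** For the cusp $A=\{2,3\}$, the critical exponents are $0,\frac13,1$. Let $K=\mathbb F_q((t))$ with $q$ even. By (4) and (5), the coefficient of $T^{4a}$ in $P_K$ is
$$1+(q-1)\sum_{\nu=1}^{2a}q^{\max(2a-\nu,\,4a-3\nu)}=\frac{q^{4a}+(q^2+q)q^a}{q^2+q+1}.$$
So $P_K$ has a pole of absolute value $q^{-1/4}$. The hypothesis $\operatorname{char}K=0$ in Theorem D(2) is therefore necessary.
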